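\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\cS}{\mathscr S}
\newcommand{\cC}{\mathscr C}
\newcommand{\cG}{\mathscr G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\hX}{\widehat X}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
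\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eabs}[1]{\langle #1\rangle}

\title[Exact propagation of singularities for systems]{Exact propagation of analytic singularities for quadratic Schr\"odinger systems and symmetric hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how analytic singularities propagate for two classes of systems, with no hypothesis on the multiplicities of the characteristics: Schr\"odinger systems whose Hamiltonian is a matrix of quadratic forms with non-negative real part, and symmetric hyperbolic systems with stationary analytic principal part. For every analytic term of order zero, which may be time-dependent and pseudodifferential, the singularities travel along the undamped trajectories of a differential inclusion. We prove that for a generic such term every one of these trajectories carries a singularity. In the hyperbolic case this is a converse to the propagation theorem of Kashiwara, Kawai and Wakabayashi. In the quadratic case it extends the singular space to systems, and gives a necessary and sufficient algebraic condition for immediate Gelfand--Shilov smoothing under all terms of order zero.
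\end{abstract}

\keywords{Schr\"odinger system, symmetric hyperbolic system, propagation of singularities, Gabor wave front set, singular space, multiple characteristics. MSC 2020 codes: 35A18, 35A21, 35L40, 35Q40, 35S10}

\maketitle

\section{Introduction}

This work concerns systems of evolution equations
\begin{equation}\label{intro1}
\partial_tu+q^w(x,D)u=0,\qquad t\geq0,\quad x\in\R^d,
\end{equation}
where $q^w(x,D)$ is the Weyl quantization of an $N\times N$ matrix $q$ of complex quadratic forms on $T^*\R^d$. We write $q=B+iA$ with $A$ and $B$ Hermitian, and assume $B\geq0$.

When $N=1$ the equation is governed by the Hamilton map $F$ of $q$ and by the singular space of Hitrik and Pravda-Starov \cite{HP},
\begin{equation}\label{singspace}
S=\Big(\bigcap_{j=0}^{2d-1}\Ker\big[\re F(\im F)^j\big]\Big)\cap T^*\R^d .
\end{equation}
Pravda-Starov, Rodino and Wahlberg \cite{PRW} proved that the Gabor wave front set of H\"ormander \cite{H1} obeys the inclusion
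\begin{equation}\label{prw}
WF(e^{-tq^w}u_0)\subseteq\exp(tH_{A})\big(WF(u_0)\cap S\big),\qquad t>0,
\end{equation}
and that the inclusion can be strict. Refinements are found in \cite{AB,CW,HPV}. White \cite{White} showed that \eqref{prw} becomes an equality for the analytic Gabor wave front set $WF_A$, which records the failure of Gaussian decay in phase space.

When $N\geq2$ there is no Mehler formula, and no Hamilton flow either, since the eigenvalues of $A$ may cross. The same obstacle is classical for symmetric hyperbolic systems
\begin{equation}\label{intro2}
\partial_tu+\sum_{j=1}^dA_j(x)\partial_{x_j}u=0,
\end{equation}
where $A=\sum A_j(x)\xi_j$ and $B=0$. What is known in general is an upper bound. By the microhyperbolic theory of Kashiwara and Kawai \cite{KK}, in the form given by Wakabayashi \cite{Wak}, analytic singularities of hyperbolic equations can only travel along generalized bicharacteristics; see also Sj\"ostrand \cite{Sj}. Local upper bounds in the $C^\infty$ category are given by Ivrii \cite{Ivrii} and, for dissipative matrix symbols, by Kawamura \cite{Kaw}.

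The converse problem is to decide whether these curves do carry singularities. It has been studied for constant coefficients \cite{ABG,H2}, and for crossings of particular geometric types, such as conical refraction \cite{MU,Tose} and generic level crossings \cite{Hag}. We know of no lower bound that covers arbitrary crossings. The principal symbol alone cannot decide the question, as a decoupled system already shows (Example \ref{ex1}).

We solve the problem for a generic term of order zero, with no assumption on the crossings. For $\tau\in\R$ and $X\in T^*\R^d$ set
\begin{align*}
E(\tau,X)&=\Ker(\tau+A(X))\cap\Ker B(X),\\
V(\tau,X)&=\conv\{(H_A(X)e,e):\ e\in E(\tau,X),\ |e|=1\},
\end{align*}
where $H_A=(\partial_\xi A,-\partial_xA)$. An \emph{undamped trajectory} is a Lipschitz curve that solves $\gamma'\in V(\tau,\gamma)$ for some constant $\tau$. Let $R_T$ be the set of pairs $(\gamma(T),\gamma(0))$. For \eqref{intro2} these curves are the generalized bicharacteristics. For \eqref{intro1} with $N=1$ they are the integral curves of $H_A$ inside $S$.

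Add to \eqref{intro1} or \eqref{intro2} a term $c(t)u$, where $c$ belongs to a Banach space $\cC$ of analytic pseudodifferential operators of order zero that depend analytically on time. Let $U_c(T,0)$ be the solution operator. Our main result is Theorem \ref{main}. It states that the analytic wave front relation of $U_c(T,0)$ is contained in $R_T$ for every $c\in\cC$, and that for all $c$ in a dense $G_\delta$ subset of $\cC$,
\begin{equation}\label{introeq}
WF_A'\big(U_c(T,0)\big)=R_T\qquad\text{for all }T>0 .
\end{equation}
For \eqref{intro2} the left side is to be read as the classical analytic wave front relation. Thus the bound of Kashiwara, Kawai and Wakabayashi is attained for every principal part of the form \eqref{intro2}.

For quadratic systems, Corollary \ref{cor1} extends \eqref{prw} to
$$
WF(U_c(T,0)u_0)\subseteq R_T\circ WF(u_0),\qquad u_0\in\cS'.
$$
The trajectories lie in a semi-algebraic cone $S$, which is computed from $q$ in $2d$ steps and equals \eqref{singspace} when $N=1$. By Corollary \ref{cor2}, the system is immediately regularizing into the Gelfand--Shilov space $S^{1/2}_{1/2}$ for all $c$ if and only if $S=\{0\}$. Systems also show a phenomenon that scalar equations do not: this regularization may begin only after a positive waiting time (Example \ref{ex2}).

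The same example shows that \eqref{introeq} cannot hold for every $c$, and that its analogue for $WF$ can fail for every $c$. Our proof uses terms $c$ that are time-dependent and pseudodifferential. We do not know whether \eqref{introeq} is generic among multiplication operators, or among terms independent of time.

The upper bound in \eqref{introeq} is proved by Sj\"ostrand's method of exponential weights \cite{Sj}, and we claim no novelty for its principle. The lower bound is the new part, and has three ingredients.

The first is geometric. A velocity in $V(\tau,X)$ is an average, and need not be the velocity of any wave. We realize it as the drift of a wave packet that circles the crossing on the top sheet of the linearized symbol. The top eigenvalue is convex, and Liouville's theorem supplies the orbit. In this way any trajectory is followed, at semiclassical scale $h$, by a chain of about $h^{-1/2}$ wave packets whose jumps have small total length.

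The second is that a jump of length $\delta$ can be performed by an element of $\cC$ that is almost of rank one and has norm about $e^{C\delta/h}$. A whole chain then gives one term of the Dyson series that is not exponentially small.

The third is that the solution operator is an entire function of $c$. By Cauchy's inequalities, one large term of the series rules out exponential decay on any ball of $\cC$, and Baire's theorem concludes the proof. Deducing generic lower bounds from holomorphic dependence on a perturbation is an idea known from Christiansen's work on resonances \cite{Chr}.

Section \ref{secprel} collects notation. Section \ref{secform} states the two problems and the properties that they share. Section \ref{secgeo} treats the trajectories and the singular set, and Section \ref{secchain} constructs the chains. The upper and lower bounds for the kernel are proved in Section \ref{seckernel}, and the propagation results in Section \ref{secprop}. Sections \ref{secpart} and \ref{secex} contain particular systems and counterexamples.

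\section{Preliminaries}\label{secprel}

Points of $T^*\R^d=\R^{2d}$ are written $X=(x,\xi)$ and $Y=(y,\eta)$. We set $\J(x,\xi)=(\xi,-x)$, $\sigma(X,Y)=\J X\cdot Y$ and $H_f=\J\nabla f$. The dot product is bilinear, and $(\cdot,\cdot)$ is the inner product of $L^2$ or of $\C^N$. The letters $C$ and $a$ denote positive constants independent of $h\in(0,1]$, and
$$
\Lambda=\log(1/h).
$$

Put $\hX=(x,hD)$ and $W(X)=e^{i\sigma(X,\hX)/h}$. Then $W(X)^*\hX W(X)=\hX+X$, the product $W(X)W(Y)$ is a unimodular multiple of $W(X+Y)$, and
\begin{equation}\label{dW}
h\partial_tW(X+tw)=iW(X+tw)\big(\sigma(w,\hX)+\tfrac12\sigma(w,X)\big).
\end{equation}
The coherent states are $\fy_X=W(X)\fy_0$, with $\fy_0=(\pi h)^{-d/4}e^{-|x|^2/2h}$. They satisfy $|(\fy_Y,\fy_X)|=e^{-|X-Y|^2/4h}$ and (see \cite{Folland})
\begin{gather}
(u,v)=(2\pi h)^{-d}\int(u,\fy_X)(\fy_X,v)\,dX,\label{resol}\\
(\cdot,\fy_0)\fy_0=(2\pi h)^{-d}\int e^{-|Z|^2/4h}W(Z)\,dZ.\label{proj}
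\end{gather}
If $X$ is identified with $z=(x-i\xi)/\sqrt2$, then $e^{|z|^2/2h}(u,\fy_z)$ is entire in $z$, and
$$
(\fy_w,\fy_z)=e^{(z\cdot\bar w-|z|^2/2-|w|^2/2)/h}.
$$
When $X,Y$ correspond to $z,w$, the complex point at which $x-i\xi=\sqrt2z$ and $x+i\xi=\sqrt2\bar w$ is
$$
m(X,Y)=\tfrac12(X+Y)+\tfrac i2\J(Y-X).
$$

The Gabor matrix $L[X,Y]$ of an operator $L$ on $\C^N$-valued functions is the $N\times N$ matrix defined by $L[X,Y]e=(L(\fy_Ye),\fy_X)$.

\begin{defn}
Let $L=L_h$ be a family of operators. A point of $\R^{4d}$ lies outside $MS(L)$ if $|L_h[X,Y]|\leq Ce^{-a/h}$ for all $h$ and all $(X,Y)$ in a neighborhood of it.
\end{defn}

If $L$ does not depend on $h$, then $MS(L)\setminus\{\xi=\eta=0\}$ is the classical analytic wave front relation $WF_a'(L)$ of its kernel \cite{Sj}.

Write $\fy^1_X$ for the coherent states with $h=1$, and let $u\in\cS'$. A point $X_0\neq0$ lies outside $WF(u)$ if $(u,\fy^1_X)$ decreases rapidly in an open cone containing $X_0$. It lies outside $WF_A(u)$ if $|(u,\fy^1_X)|\leq Ce^{-a|X|^2}$ in such a cone. These sets are empty exactly when $u\in\cS$ and $u\in S^{1/2}_{1/2}$, respectively \cite{H1,White}. For an operator $L$, the cone $WF_A'(L)\subseteq\R^{4d}\setminus0$ is defined in the same way from its Gabor matrix with $h=1$. The unitary dilation $\mathcal T_hu(x)=h^{-d/4}u(x/\sqrt h)$ maps $\fy^1_{X/\sqrt h}$ to $\fy_X$. Hence
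$$
WF_A'(L)=MS(\mathcal T_hL\mathcal T_h^{-1})\setminus0 .
$$

\section{The two problems and their solution operators}\label{secform}

We fix $0<r\leq1/10$.

\subsection*{Problem (Q)}
This is the system
$$
\partial_tu+q^w(x,D)u+c(t)u=0,
$$
where $q=B+iA$ is a matrix of quadratic forms with $B\geq0$. Put
$$
d_r(X,Y)=\min\big(|X-Y|,\ r(|X|+|Y|)\big)\geq r|X-Y|.
$$
The Banach space $\cC$ consists of the holomorphic maps $c$ from the strip $|\im t|<r$ to the bounded operators on $L^2(\R^d;\C^N)$ such that, with $h=1$,
$$
\|c\|=\sup_{t,X,Y}e^{d_r(X,Y)^2/4}\,|c(t)[X,Y]|<\infty .
$$
Near the diagonal this says that the Wick symbol of $c(t)$ is bounded in a complex conic neighborhood of $T^*\R^d$. The constant matrices belong to $\cC$. We set
$$
\Omega=\R^{2d}\setminus0,\qquad p=q,\qquad p_h=q^w(x,hD),\qquad c_h(t)=\mathcal T_hc(t)\mathcal T_h^{-1}.
$$

\subsection*{Problem (H)}
This is the system
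$$
\partial_tu+\sum_jA_j(x)\partial_{x_j}u+c(t,x,D)u=0,
$$
where the $A_j$ are bounded and holomorphic for $|\im x|<r$, and Hermitian for real $x$. Now $\cC$ is the space of bounded holomorphic matrix symbols on
$$
\{|\im t|<r,\ |\im x|<r,\ |\im\xi|<r\eabs{\re\xi}\},
$$
with the supremum norm and the Kohn--Nirenberg quantization. We set $A=\sum A_j(x)\xi_j$, $B=0$ and
$$
\Omega=\{\xi\neq0\},\qquad p=iA,\qquad p_h=p(x,hD),\qquad c_h(t)=c(t,x,D).
$$

\medskip

In both cases $p=B+iA$, and the system takes the form
\begin{equation}\label{sc}
h\partial_tu+L_c(t)u=0,\qquad L_c(t)=p_h+hc_h(t),
\end{equation}
after conjugation by $\mathcal T_h$ in case (Q). We denote the solution operator by $U_c(t,s)$, $t\geq s$, before as well as after this conjugation. The next proposition allows us to treat the two problems together.

\begin{prop}\label{props}
Let $K\subseteq\Omega$ be compact.
\begin{enumerate}
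\item[(P1)] Equation \eqref{sc} and its backward adjoint are well posed in $\cS$, $L^2$ and $\cS'$. On $L^2$ we have $\|c_h(t)\|\leq C\|c\|$ and $\|U_c(t,s)\|\leq e^{C(1+\|c\|)(t-s)}$.
\item[(P2)] For $X\in K$, $|X-Y|$ small and $|\im t|<r$,
$$
L_c(t)[X,Y]=\big(p(m(X,Y))+O(\sqrt h)\big)(\fy_Y,\fy_X).
$$
For each $\delta>0$ there is $a>0$ such that, for $X\in K$, $|X-Y|\geq\delta$ and $|\im t|<r$,
$$
|L_c(t)[X,Y]|+|L_c(t)[Y,X]|\leq Ce^{-a/h}\eabs Y^{-2d-1}.
$$
\item[(P3)] Let $f=g(x/\sqrt h)\fy_0$, where $g$ is a $\C^N$-valued polynomial of degree at most two with bounded coefficients. Then, in $L^2$ and for $X\in K$,
$$
W(X)^*p_hW(X)f=\big(p(X)+\nabla p(X)\cdot\hX\big)f+O(h).
$$
\item[(P4)] Let $X,Y\in K$ and $\delta=|X-Y|+\Lambda\sqrt h\leq1/2$. There are a scalar operator $M$ and a function $\fy'$ such that
$$
\|M-(\cdot,\fy')\fy_X\|=O(h^\infty),\qquad\|\fy'-\fy_Y\|\leq C\delta .
$$
Moreover, if $g$ is a bounded holomorphic matrix function on $|\im t|<r$, then $g(t)M=b_h(t)$ for some $b\in\cC$ with
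$$
\|b\|\leq Ce^{C\delta/h}\sup|g| .
$$
\end{enumerate}
All estimates are uniform, and the constants in {\rm(P4)} depend only on $K$, $d$ and $r$.
\end{prop}

\begin{proof}
(P1) The operator $c_h(t)$ is bounded by Schur's test in case (Q), and by the Calder\'on--Vaillancourt theorem in case (H). The rest is standard for (H).

For (Q), put $\mathcal H=1+|x|^2+|D|^2$ and $Q^s=\mathcal H^{-s/2}L^2$. The operator $q^w$ differs from the anti-Wick quantization of $q$ by a constant matrix, so $\re q^w\geq-C$. The operator $\mathcal H^{s/2}q^w\mathcal H^{-s/2}-q^w$ is bounded on $L^2$, because $\mathcal H$ is scalar. By Schur's test $c(t)$ is bounded on each $Q^s$. We thus have energy estimates in every $Q^s$, for the equation and for its adjoint. Well-posedness follows as in \cite[Section 23.1]{H0}.

(P3) This is Taylor's formula, since conjugation by $W(X)$ translates the symbol.

(P2) In case (Q), $p_h[X,Y]=(q(m(X,Y))+hq_0)(\fy_Y,\fy_X)$ with a constant matrix $q_0$. Also $|c_h(t)[X,Y]|\leq\|c\|e^{-d_r(X,Y)^2/4h}$, and $d_r(X,Y)=|X-Y|$ when $X\in K$ and $|X-Y|$ is small. Both assertions follow.

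In case (H), $L_c(t)$ has the semiclassical symbol $l=p(x,\xi)+hc(t,x,\xi/h)$. Put $k=\J(Y-X)$ and $\Theta=(\alpha,\beta)$. Up to a factor of modulus $C_dh^{-d}$, the Gabor matrix is
$$
\int l(x+\alpha,\eta+\beta)\,e^{\Psi(\Theta)/h}\,d\Theta,\qquad\Psi(\Theta)=-\tfrac12\Theta\cdot\Theta+i\alpha\cdot\beta+ik\cdot\Theta .
$$
For real $\Theta,\Theta'$ we have
\begin{equation}\label{shift}
\re\Psi(\Theta+i\Theta')\leq-\tfrac14|\Theta|^2+2|\Theta'|^2-k\cdot\Theta'.
\end{equation}
Let $2\delta_1=\min_K|\xi|$. Take a smooth $0\leq\vartheta\leq1$ that is supported in $|\Theta|\leq\delta_1/2$ and equals $1$ for $|\Theta|\leq\delta_1/4$.

The critical point $\Theta_0$ of $\Psi$ satisfies $(x,\eta)+\Theta_0=m(X,Y)$ and $\re\Psi(\Theta_0)=-|k|^2/4$. For small $k$, subtract the constant $p(m(X,Y))$ from $l$ and deform the contour by $\Theta'=\vartheta(\Theta)k/2$. By \eqref{shift}, the part where $\vartheta\neq1$ is $O(e^{-a/h})$ with $a$ independent of $k$. On the other part $\re\Psi=-|k|^2/4-|\Theta-\re\Theta_0|^2/2$, and the amplitude is $O(|\Theta-\re\Theta_0|+h)$. This proves the first assertion.

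Now let $|k|\geq\delta$, with $X$ or $Y$ in $K$. If $|\eta-\xi|\geq\delta_1$, take $\Theta'=(\ep(\eta-\xi)/|\eta-\xi|,0)$. Otherwise $|\eta|\geq\delta_1$, and we may take $\Theta'=\ep\vartheta(\Theta)k/|k|$. For small $\ep$, \eqref{shift} bounds the Gabor matrix by $C\eabs\eta e^{-a/h}$. Integration by parts bounds it by $C_jh^{-C_j}\eabs k^{-j}$ for every $j$. The geometric mean of the two bounds gives the second assertion.

(P4) Let $\Pi_0$ be the integral \eqref{proj} restricted to $|Z|\leq\Lambda\sqrt h$. It differs from $(\cdot,\fy_0)\fy_0$ by $O(h^\infty)$ in norm. Put
$$
M=W(X)\,\Pi_0\,Q\,W(Y)^*,\qquad\fy'=W(Y)Q\fy_0,
$$
where $Q=e^{-\delta(|x|^2+|hD|^2-dh)/2h}$ in case (Q) and $Q=e^{-\delta|hD|^2/h}$ in case (H). These are selfadjoint contractions with $\|Q\fy_0-\fy_0\|\leq C\delta$, which gives the first two estimates. The measure in \eqref{proj} has mass $2^d$. It therefore remains to bound the norm in $\cC$ of $M_Z=W(X)W(Z)QW(Y)^*$ by $e^{C\delta/h}$ when $|X-Y+Z|\leq\delta$.

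In case (H), write $X-Y+Z=(z,\zeta)$. The symbol of $M_Z$ at $(x',\xi')$ is a unimodular multiple of
$$
\exp\big(i\zeta\cdot x'/h-iz\cdot\xi'-\delta(h\xi'-\eta)^2/h\big).
$$
On the complex domain, the logarithm of its modulus is at most
$$
\frac\delta h\Big(r+rh\eabs{\re\xi'}+r^2h^2\eabs{\re\xi'}^2-|h\re\xi'-\eta|^2\Big)\leq\frac{C\delta}h .
$$

In case (Q), $Q\fy_{Y'}=e^{-(1-e^{-2\delta})|Y'|^2/4h}\fy_{e^{-\delta}Y'}$ and $1-e^{-2\delta}\geq\delta$. Hence
$$
|M_Z[X',Y']|\leq e^{-(\delta s_1^2+s_2^2)/4h},\qquad s_1=|Y'-Y|,\quad s_2=|X'-Y'-Z'|,
$$
where $Z'=X-Y+Z-(1-e^{-\delta})(Y'-Y)$ satisfies $|Z'|\leq\delta(1+s_1)$. With $s=d_r(X',Y')$, we must show that $s^2\leq\delta s_1^2+s_2^2+C\delta$. We may assume $s>s_2$. Then $s\leq r(2|Y'|+s+|Z'|)$, so $s\leq s_1/3+C$. Since $s\leq s_2+|Z'|$, we obtain
$$
s^2-s_2^2\leq2s|Z'|\leq2\delta(1+s_1)(s_1/3+C)\leq\delta s_1^2+C'\delta .\qedhere
$$
\end{proof}

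By the Dyson series, $c\mapsto U_c(t,s)$ is an entire function on $\cC$ with values in the bounded operators on $L^2$.

\section{Undamped trajectories, the singular set and escape functions}\label{secgeo}

For $(\tau,X)\in\R\times\Omega$ put $\fp(\tau,X)=i\tau+p(X)$. Since $B\geq0$,
\begin{equation}\label{ker}
E(\tau,X)=\Ker(\tau+A(X))\cap\Ker B(X)=\Ker\fp(\tau,X)=\Ker\fp(\tau,X)^* .
\end{equation}
In particular $\fp$ restricts to a bijection of $E^\perp$. Let $\Sigma$ be the set where $E\neq\{0\}$, and on $\Sigma$ let
$$
V(\tau,X)=\conv\{(H_A(X)e,e):\ e\in E(\tau,X),\ |e|=1\}\subseteq\R^{2d}.
$$
The part of the graph of $V$ that lies over a compact subset of $\Omega$ is compact.

\begin{defn}
An \emph{undamped trajectory} is a Lipschitz curve $\gamma:[t_0,t_1]\to\Omega$, $t_0<t_1$, such that for some constant $\tau$ we have $(\tau,\gamma(t))\in\Sigma$ for all $t$ and $\gamma'(t)\in V(\tau,\gamma(t))$ for almost all $t$. For $T>0$, $R_T$ is the set of pairs $(\gamma(T),\gamma(0))$ given by undamped trajectories on $[0,T]$.
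\end{defn}

\begin{rem}
Suppose $B=0$. The localization of $\det(\tau+A)$ at a point of $\Sigma$ is a multiple of $\det(\tau'+H(Y))$, where $H(Y)$ is the compression of $\nabla A\cdot Y$ to $E$. Its hyperbolicity cone is $\{\tau'+H(Y)>0\}$, and the dual cone is generated by the vectors $(1,(\nabla Ae,e))$. Thus $\{1\}\times V$ is a section of the propagation cone, and the undamped trajectories are the generalized bicharacteristics of \cite{Wak}.
\end{rem}

\begin{lem}\label{closure}
{\rm(a)} The undamped trajectories of duration at most $T$ that meet a compact subset of $\Omega$ all lie in a compact subset of $\Omega$.

{\rm(b)} Let $\gamma_k$ be Lipschitz curves in a compact subset of $\Omega$, defined on intervals that converge to $[t_0,t_1]$, $t_0<t_1$. Suppose that $(\tau_k,\gamma_k,\gamma_k')$ is almost everywhere within $\delta_k\to0$ of the graph of $V$. Then a subsequence converges to an undamped trajectory.
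\end{lem}

\begin{proof}
We have $|X'|\leq C|X|$ in case (Q), and $|x'|\leq C$, $|\xi'|\leq C|\xi|$ in case (H). This gives (a). The map $V$ has closed graph and convex values, so (b) follows from the theorems of Ascoli and Mazur. It is the convergence theorem for differential inclusions \cite[Chapter 1, Section 4]{AC}.
\end{proof}

In case (Q) the existence of trajectories is a question of algebra. The tangent cone of a set at a point $\rho$ consists of the limits of $(\rho_k-\rho)/s_k$, with $\rho_k$ in the set and $s_k\downarrow0$. Put $\Sigma_0=\Sigma$ and
$$
\Sigma_{j+1}=\{\rho\in\Sigma_j:\ \{0\}\times V(\rho)\text{ meets the tangent cone of }\Sigma_j\text{ at }\rho\}.
$$
These sets are semi-algebraic by the Tarski--Seidenberg theorem. They are invariant under the dilations $(\tau,X)\mapsto(s^2\tau,sX)$, $s>0$. The \emph{singular set} $S$ of $q$ is the union of $\{0\}$ and the closure of the projection of $\Sigma_{2d}$ to $\R^{2d}$.

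\begin{prop}\label{singset}
In case {\rm(Q)} every undamped trajectory lies in $S$, and undamped trajectories exist if and only if $S\neq\{0\}$.
\end{prop}

\begin{proof}
If $(\tau,\gamma(t))\in\Sigma_j$ for almost all $t$, then $(0,\gamma'(t))$ is in the tangent cone of $\Sigma_j$ for almost all $t$. By induction $(\tau,\gamma(t))\in\Sigma_{2d}$ almost everywhere, so $\gamma$ lies in $S$.

Conversely, let $\Sigma_{2d}\neq\emptyset$. Then $2d\geq\dim\Sigma_0\geq\dots\geq\dim\Sigma_{2d}\geq1$, so $\dim\Sigma_j=\dim\Sigma_{j+1}=k$ for some $j$. Choose a semi-algebraic map $v$ on $\Sigma_{j+1}$ with $v\in V$ and $(0,v)$ in the tangent cone of $\Sigma_j$. The frontier of a semi-algebraic set has lower dimension than the set, and semi-algebraic sets and maps are smooth off subsets of lower dimension \cite{BCR}. Hence near some point $\Sigma_j$ and $\Sigma_{j+1}$ coincide and form a smooth $k$-dimensional manifold, on which $(0,v)$ is a smooth tangent vector field. Its integral curves give undamped trajectories.
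\end{proof}

We return to both problems. For $X_0\in\Omega$ put
$$
\mathcal Y_T(X_0)=\{Y:(X_0,Y)\in R_T\}\quad(T>0),\qquad\mathcal Y_0(X_0)=\{X_0\}.
$$
These sets are compact by Lemma \ref{closure}. The following escape function will give the upper bound.

\begin{lem}\label{escape}
Let $T\geq0$, $X_0\in\Omega$, and let $\cN\supseteq\mathcal Y_T(X_0)$ be open. There are $0<\delta\leq1/4$, a compact set $K\subseteq\Omega$, and a smooth function $0\leq G_1(t,\tau,X)\leq1$ with bounded derivatives, such that
\begin{enumerate}
\item[(i)] $G_1=1$ when $|t-T|\leq\delta$ and $|X-X_0|\leq\delta$;
\item[(ii)] on $\supp G_1$ we have $t\leq T+1$ and $X\in K$, and also $X\in\cN$ if $|t|\leq\delta$;
\item[(iii)] $\partial_tG_1+v\cdot\nabla_XG_1\leq0$ when $t\geq-\delta$, $(\tau,X)\in\Sigma$ and $v\in V(\tau,X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider polygonal paths $t\mapsto(t,\tau,X(t))$ on intervals $[t_0,t_1]$, where $-3\delta<t_0\leq t_1$, $|t_1-T|<3\delta$ and $|X(t_1)-X_0|<3\delta$. We require that the slope of each segment belong to $V(\rho)$, for some $\rho\in\Sigma$ with $|(\tau,X(t))-\rho|<2\delta$ along the segment. The set $\mathcal B$ of initial points of such paths is open. Let $G_1$ be the convolution of its indicator function with a mollifier supported in the ball of radius $\delta$.

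Paths reduced to a point give (i). In the situation of (iii), a short segment of slope $v$ that starts within $\delta$ of $(t,\tau,X)$ is an allowed segment. If it ends in $\mathcal B$, it therefore starts in $\mathcal B$. This gives (iii).

Let $K_0\subseteq\Omega$ be a compact set whose interior contains $X_0$ and all undamped trajectories of duration at most $T$ that end at $X_0$. Suppose that paths leave $K_0$ for arbitrarily small $\delta$, and cut them at their last point on $\partial K_0$. By Lemma \ref{closure}(b) they converge, along a subsequence, to such a trajectory starting on $\partial K_0$. This is impossible, so $\mathcal B$ lies over $K_0$ for small $\delta$. By the same lemma, the points of $\mathcal B$ with $t\leq2\delta$ can accumulate only over $\mathcal Y_T(X_0)$ as $\delta\to0$. Hence (ii) holds for small $\delta$.
\end{proof}

The last two lemmas of this section prepare the lower bound. The first says that a trajectory is almost everywhere tangent to the crossing on which it lies.

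\begin{lem}\label{tangent}
Let $\gamma$ be an undamped trajectory with constant $\tau$. For almost all $s$, the compression of $\nabla A(\gamma(s))\cdot\gamma'(s)$ to $E(\tau,\gamma(s))$ is zero.
\end{lem}

\begin{proof}
Write $E_s$ and $\fp_s$ for the values at $(\tau,\gamma(s))$. Each level set of $\dim E_s$ has countably many isolated points. So for almost all $s$ the derivative $\gamma'(s)$ exists, and there are $s_k\to s$, $s_k\neq s$, with $\dim E_{s_k}=\dim E_s$. Any limit of the spaces $E_{s_k}$ is contained in $E_s$, so $E_{s_k}\to E_s$. Given $e,e'\in E_s$, choose $e_k\in E_{s_k}$ with $e_k\to e$. By \eqref{ker}, $((\fp_{s_k}-\fp_s)e_k,e')=0$. Dividing by $s_k-s$, we find that the compression of $\nabla p\cdot\gamma'(s)$ vanishes. So does its imaginary part.
\end{proof}

The second says that a non-negative sublinear Hamiltonian has approximate orbits with almost no drift that avoid its singular points.

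\begin{lem}\label{gyration}
Let $\lambda_0\geq0$ be convex and positively homogeneous of degree one on $\R^{2d}$, and smooth on an open set $\cD$ of full measure. For each $\ep>0$ there are $L>0$ and a piecewise smooth map $y$ from $[0,L]$ into a compact subset of $\cD$, with finitely many jumps, such that
$$
\sup|y|+\int_0^L|y'-\J\nabla\lambda_0(y)|\,d\theta+\sum|\text{jumps of }y|\leq\ep L .
$$
\end{lem}

\begin{proof}
The set $K=\{Y:\lambda_0(Y)+\ep|Y|\leq1\}$ is a convex body. Let $f_\delta$ be the mollification at scale $\delta$ of $\min(\lambda_0(Y)+\ep|Y|,1)$. It is constant outside the closed $\delta$-neighborhood $K_\delta$ of $K$. As $\delta\to0$, the mean of $|\nabla f_\delta-\nabla\lambda_0|$ over $K_\delta$ tends to $\ep$. Fix $\delta$ so that this mean is less than $2\ep$, and then $L$ so that $|Y|\leq\ep L$ on $K_\delta$.

The Hamilton flow of $f_\delta$ preserves $K_\delta$ and Lebesgue measure. By Fubini's theorem it has an orbit $y$ in $K_\delta$ such that $y(\theta)\in\cD$ for almost all $\theta\in[0,L]$ and
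$$
\int_0^L|y'-\J\nabla\lambda_0(y)|\,d\theta\leq2\ep L .
$$
Choose finitely many disjoint closed intervals in $y^{-1}(\cD)$ that fill $[0,L]$ up to a small measure. On each remaining interval replace $y$ by its value at an adjacent endpoint. Since $y'$ and $\nabla\lambda_0$ are bounded, this adds at most $\ep L$ to the integral and the jumps. We obtain the assertion with $4\ep$ in place of $\ep$.
\end{proof}

\section{Wave packets, crossings and chains}\label{secchain}

In this section we fix $c\in\cC$ and $T'>0$, and write $U=U_c$. We divide $[0,T']$ into $n$ cells $[t_j,t_{j+1})$, where
$$
n=\lceil h^{-1/2}\Lambda^{-4}\rceil,\qquad\Delta=T'/n\asymp h^{1/2}\Lambda^4,\qquad t_j=j\Delta .
$$
A \emph{node} is a quadruple $\nu=(\tau,X,w,e)$ with $\tau\in\R$, $X,w\in\R^{2d}$ and a unit vector $e\in\C^N$. Its wave packet is
$$
\psi_\nu(t)=\mathcal W(t)\fy_0e,\qquad\mathcal W(t)=e^{it(\tau-\sigma(w,X)/2)/h}\,W(X+tw).
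$$
By \eqref{dW},
\begin{equation}\label{conj}
\mathcal W^{-1}h\partial_t\,\mathcal W=h\partial_t+i\tau+i\sigma(w,\hX).
\end{equation}
For bounded $w$ it follows that
\begin{equation}\label{phase}
\psi_\nu(t+s)=e^{i\tau s/h}\psi_\nu(t)+O(|s|/\sqrt h)\quad\text{in }L^2 .
\end{equation}

\begin{defn}
The node $\nu$ is \emph{admissible} if, for all real $t'$,
$$
\|U(t'+t,t'+s)\psi_\nu(s)-\psi_\nu(t)\|\leq h^{1/10},\qquad0\leq s\leq t\leq2\Delta .
$$
A \emph{chain} is a finite sequence of admissible nodes $\nu_j=(\tau_j,X_j,w_j,e_j)$, $j\geq0$. We put $X_j^+=X_j+\Delta w_j$. The \emph{defect} of the chain is $\sum_{j\geq1}\delta_j$, where
$$
\delta_j=|\tau_j-\tau_{j-1}|+|X_j-X_{j-1}^+| .
$$
\end{defn}

Fix $(\tau_*,X_*)\in\Sigma$, and let $\Pi$ be the orthogonal projection on $E=E(\tau_*,X_*)$. Define Hermitian operators on $E$ by
$$
H(Y)=\Pi\,(\nabla A(X_*)\cdot Y)\,\Pi,\qquad Y\in\R^{2d}.
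$$
The matrix $\Pi B\Pi\geq0$ vanishes at $X_*$, and hence so does its gradient. Therefore $\Pi(\nabla p(X_*)\cdot Y)\Pi=iH(Y)$.

Let $\lambda(Y)$ be the largest eigenvalue of $H(Y)$, and $\Pi_Y$ its eigenprojection. The function $\lambda$ is convex and positively homogeneous. Let $\cD$ be the set where $H(Y)$ has the maximal number of distinct eigenvalues. It is the complement of a proper algebraic set, and $\lambda$ and $\Pi_Y$ are smooth on it. Differentiation of $(H(Y)-\lambda(Y))\Pi_Y=0$ gives
\begin{equation}\label{hf}
\Pi_Y\big(H(Z)-\nabla\lambda(Y)\cdot Z\big)\Pi_Y=0,\qquad Y\in\cD,\quad Z\in\R^{2d}.
\end{equation}

At distance $h^{1/3}$ from $X_*$, the top sheet is far enough from the others to carry a wave packet for the time $2\Delta$, while the damping is still negligible.

\begin{lem}\label{node}
Let $Y$ range over a compact subset of $\cD$, and $\mu h^{-1/3}$ over a compact subset of $(0,\infty)$. For all small $h$, the nodes
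$$
\big(\tau_*-\mu\lambda(Y),\ X_*+\mu Y,\ \J\nabla\lambda(Y),\ e\big),\qquad e=\Pi_Ye,\quad|e|=1,
$$
are admissible.
\end{lem}

\begin{proof}
Put $w=\J\nabla\lambda(Y)$, $Z_t=\hX+tw$ and $\fp_*=\fp(\tau_*,X_*)$. Then $\sigma(w,\hX)=-\nabla\lambda(Y)\cdot Z_t$. Let $0\leq t\leq2\Delta$. On functions as in (P3), we get from \eqref{conj}, (P1) and (P3) that
\begin{gather*}
\mathcal W^{-1}(h\partial_t+L_c(t'+t))\mathcal W=h\partial_t+\fp_*+\mathcal L+O(\mu^2),\\
\mathcal L=-i\mu\lambda(Y)+\nabla p(X_*)\cdot(\mu Y+Z_t)-i\nabla\lambda(Y)\cdot Z_t .
\end{gather*}
With $H_1=H(Z_t)-\nabla\lambda(Y)\cdot Z_t$, which is $O(\Delta)$ on such functions,
$$
\Pi\mathcal L\Pi=i\mu(H(Y)-\lambda(Y))+iH_1 .
$$
Define $f=f_0+f_1+f_2$ by
$$
f_0=\fy_0e,\quad f_1=-\mu^{-1}(H(Y)-\lambda(Y))^{-1}H_1f_0,\quad f_2=-\fp_*^{-1}(1-\Pi)\mathcal L(f_0+f_1).
$$
The first inverse is taken on the range of $\Pi-\Pi_Y$, where $H_1f_0$ has its values by \eqref{hf}. The second is taken on $E^\perp$. Thus $f_1=O(\Delta/\mu)$, $f_2=O(\mu)$ and $h\partial_tf=O(h/\mu)$. By construction
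$$
(\fp_*+\mathcal L)f=iH_1f_1+\mathcal Lf_2=O(\Delta^2/\mu+\mu^2).
$$
Hence $(h\partial_t+L_c)\mathcal Wf=O(h^{2/3}\Lambda^8)$ and $\mathcal Wf-\psi_\nu=O(h^{1/6}\Lambda^4)$. By Duhamel's formula, the norm in the definition of admissibility is $O(h^{1/6}\Lambda^{12})$.
\end{proof}

For compact $K\subseteq\Omega$, let $C_K$ be the maximum of $|(H_A(X)e,e)|$ over $X\in K$ and $|e|=1$.

\begin{prop}\label{chain}
Let $\gamma$ be an undamped trajectory on $[0,T]$ that lies in the interior of $K$. Let $T'\geq T$ and $\ep>0$. For all small $h$ there is a chain $\nu_0,\dots,\nu_{n-1}$ with defect at most $\ep+C_K(T'-T)$, such that $X_j,X_j^+\in K$, $|w_j|\leq C_K$ and
$$
|X_0-\gamma(0)|+|X_{n-1}^+-\gamma(T)|\leq\ep .
$$
\end{prop}

\begin{proof}
Let $\tau_*$ be the constant of $\gamma$, put $m=\lfloor h^{1/3}/\Delta\rfloor$, and fix $0<\ep_1\leq1$. Call $s\in[0,T-m\Delta]$ \emph{good} if there is a chain $\nu_0,\dots,\nu_{m-1}$ with $|w_j|\leq C_K$ and
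\begin{equation}\label{block}
\begin{aligned}
&|\tau_0-\tau_*|+|X_0-\gamma(s)|+\sum_{j=1}^{m-1}\delta_j\\
&\qquad+|\tau_{m-1}-\tau_*|+|X_{m-1}^+-\gamma(s+m\Delta)|\leq\ep_1m\Delta .
\end{aligned}
\end{equation}
We call such a chain a block at $s$. It stays within $(C_K+1)h^{1/3}$ of $\gamma(s)$.

\emph{Step 1: almost every $s$ is good for all small $h$.} Let $s<T$ be such that $v=\gamma'(s)\in V(\tau_*,\gamma(s))$ and the conclusion of Lemma \ref{tangent} holds. Use the notation above with $X_*=\gamma(s)$. Then $H(v)=0$, so $\lambda$ and $\cD$ are invariant under translation along $v$. Moreover $v=\J g$, where $g$ is a convex combination of vectors $(\nabla A(X_*)e,e)$ with unit $e\in E$. Consequently
$$
\lambda_0(Y):=\lambda(Y)-g\cdot Y\geq0,\qquad\J\nabla\lambda=v+\J\nabla\lambda_0,\qquad\nabla\lambda\cdot\J\nabla\lambda_0=0 .
$$
Take $L$ and $y$ from Lemma \ref{gyration}, with a small $\ep_2$ in place of $\ep$. Put
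$$
\mu=m\Delta/L,\qquad\theta_j=jL/m,\qquad Y_j=y(\theta_j)+\theta_jv .
$$
The points $Y_j$ lie in a fixed compact subset of $\cD$. So Lemma \ref{node} attaches admissible nodes $\nu_j$ to them, and $|w_j|\leq C_K$ by \eqref{hf}. We have
$$
X_j-X_{j-1}^+=\mu\Big(y(\theta_j)-y(\theta_{j-1})-\frac Lm\J\nabla\lambda_0(y(\theta_{j-1}))\Big).
$$
Since $m\to\infty$, the sum of these lengths is at most $\mu(\ep_2L+o(1))$. Next, $\sum|\tau_j-\tau_{j-1}|$ is at most $\mu$ times the total variation of $\lambda(y)$. That variation is at most $C_K\ep_2L$, because $\nabla\lambda\cdot\J\nabla\lambda_0=0$. The four end terms in \eqref{block} add up to at most $C\mu\sup|y|+o(m\Delta)$. As $\mu L=m\Delta$, \eqref{block} holds if first $\ep_2$ and then $h$ are small.

\emph{Step 2: joining the blocks.} Outer measure is continuous along increasing sequences of sets. By Step 1, the outer measure of the set of good points therefore tends to $T$ as $h\to0$.

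Go through the cells from left to right. If the current cell contains a good point $s$, assign a block at $s$ to this cell and the next $m-1$ cells, and continue after them. Otherwise leave the cell unused. Unused cells contain no good point, so they meet $[0,T]$ in a set of measure $o(1)$. Give each unused cell a copy of the preceding node, or of the first node of the first block if no block precedes it.

If consecutive blocks at $s$ and $s'$ are separated by $k$ unused cells, then
$$
|\gamma(s+m\Delta)-\gamma(s')|\leq C_K(k+1)\Delta .
$$
Each unused cell adds at most $C_K\Delta$ more to the defect. There are at most $T/(m\Delta)$ blocks. Hence the defect is at most
$$
\ep_1T+C_KT/m+C_K(T'-T)+o(1).
$$
Finally $X_0\to\gamma(0)$ and $X_{n-1}^+\to\gamma(T)$. It suffices to take $\ep_1T<\ep$.
\end{proof}

\section{The kernel of the solution operator and its analytic wave front set}\label{seckernel}

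\subsection{The upper bound}

Let $P=h\partial_t+L_c(t)$. For $\rho=(t,\tau,X)$ let $\fy_\rho=\fy_{(t,\tau)}\otimes\fy_X$ be the coherent state on $\R^{1+d}$, and put $\fp(\rho)=i\tau+p(X)$. We first record a pointwise form of Sj\"ostrand's weighted formula \cite{Sj}.

\begin{lem}\label{weighted}
Let $K\subseteq\Omega$ be compact, and let $G(\rho)$ be smooth and real, with bounded first and second derivatives. There are $a,\kappa_0>0$ such that for $0<\kappa\leq\kappa_0$, $u\in L^2(\R^{1+d};\C^N)$ and $X\in K$,
\begin{multline*}
\big|(Pu,\fy_\rho)-\fp\big(\rho-\kappa\nabla G(\rho)-i\kappa H_G(\rho)\big)(u,\fy_\rho)\big|\\
\leq C\sqrt h\sup_{|\rho'-\rho|\leq1/2}e^{\kappa(G(\rho')-G(\rho))/h}|(u,\fy_{\rho'})|+Ce^{-a/h}\|u\| .
\end{multline*}
\end{lem}

\begin{proof}
Fix $\rho$, and subtract the constant $i\tau$ from both $P$ and $\fp$. This makes the estimates below uniform in $\tau$. Let $\rho'=(t',\tau',Y)$, and let $m_t$ be the time component of $m(\rho,\rho')$. The contribution of $L_c$ to $P[\rho,\rho']$ is
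$$
(\fy_{(t',\tau')},\fy_{(t,\tau)})\,(\pi h)^{-1/2}\int L_c(s)[X,Y]\,e^{-(s-m_t)^2/h}\,ds .
$$
Move the line of integration as close to $m_t$ as the strip $|\im s|\leq r/2$ allows. Then (P2) gives, for $\rho'$ near $\rho$ and for each $\delta>0$ respectively,
\begin{gather}
P[\rho,\rho']=\big(\fp(m(\rho,\rho'))+O(\sqrt h)\big)(\fy_{\rho'},\fy_\rho),\label{near}\\
\int_{|\rho'-\rho|\geq\delta}|P[\rho,\rho']|\,d\rho'\leq Ce^{-a/h}.\label{far}
\end{gather}

Use complex coordinates $z,w$ for $\rho,\rho'$. The function $F(w)=e^{|w|^2/2h}(u,\fy_w)$ is entire, and $P[z,w]=k(\bar w)(\fy_w,\fy_z)$ with $k$ entire. Let $\chi$ be a smooth radial cutoff with small support, equal to $1$ near $0$. For $b\in\C^{1+d}$ put
$$
I(b)=(\pi h)^{-1-d}e^{-|z|^2/2h}\int\chi(\zeta)\,k(\bar z+b+\bar\zeta)\,e^{-\zeta\cdot(\bar z+b+\bar\zeta)/h}F(z+\zeta)\,d\zeta ,
$$
where $d\zeta$ is Lebesgue measure. By \eqref{resol} and \eqref{far}, $(Pu,\fy_\rho)=I(0)+O(e^{-a/h})\|u\|$.

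Apart from $\chi$, the integrand is a holomorphic function of $\zeta$ and $b+\bar\zeta$. So a derivative in $b$ can be moved onto $\chi$ by integration by parts in $\bar\zeta$. Also
$$
e^{-|z|^2/2h}\big|e^{-\zeta\cdot(\bar z+b+\bar\zeta)/h}F(z+\zeta)\big|=e^{-(|\zeta|^2/2+\re\zeta\cdot b)/h}|(u,\fy_{z+\zeta})| .
$$
On $\supp\nabla\chi$ this is $O(e^{-a/h})\|u\|$, uniformly for small $b$. Hence $I(b)-I(0)=O(e^{-a/h})\|u\|$.

Take $b=-2\kappa\partial_zG(z)$. For small $\kappa$, Taylor's formula gives
$$
-|\zeta|^2/2-\re\zeta\cdot b\leq\kappa(G(z+\zeta)-G(z))-|\zeta|^2/4 .
$$
The point $m(\rho,\rho')$ that corresponds to $\bar w=\bar z+b$ is $\rho_\kappa=\rho-\kappa\nabla G-i\kappa H_G$. By \eqref{near},
$$
k(\bar z+b+\bar\zeta)=\fp(\rho_\kappa)+O(|\zeta|+\sqrt h).
$$
The remainder contributes the first term of the asserted bound. By the mean value property of holomorphic functions, the main term contributes $(1+O(e^{-a/h}))\fp(\rho_\kappa)(u,\fy_\rho)$.
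\end{proof}

\begin{prop}\label{upper}
Let $T\geq0$, $X_0\in\Omega$, and let $\cN\supseteq\mathcal Y_T(X_0)$ be open. Suppose that $u_0$, which may depend on $h$, satisfies $\|u_0\|\leq C_0$ and $|(u_0,\fy_Y)|\leq C_0e^{-a_0/h}$ for $Y\in\cN$. Then
$$
|(U_c(t,0)u_0,\fy_X)|\leq Ce^{-a/h},\qquad T\leq t\leq T+\delta,\quad|X-X_0|\leq\delta,
$$
where $C,a,\delta>0$ depend on $u_0$ only through $C_0$ and $a_0$. The same holds with any other initial time.
\end{prop}

\begin{proof}
Take $G_1$ and $\delta$ from Lemma \ref{escape}, and put
$$
\ep=1/(2T+4),\qquad G=G_1-\ep(t+1),\qquad\cU=\supp G_1\cap\{t\geq-\delta\}.
$$
With $\rho_\kappa$ as above, we claim that for all small $\kappa>0$,
\begin{equation}\label{invert}
|\fp(\rho_\kappa)e|\geq\kappa^2|e|,\qquad\rho\in\cU,\quad e\in\C^N .
\end{equation}
Suppose that this fails along a sequence with $\kappa\to0$ and $|e|=1$. Then $\tau$ is bounded, so we may assume that $\rho$ and $e$ converge. The limit of $e$ belongs to $E$ at the limit of $\rho$. By Taylor's formula the Hermitian part of $\fp(\rho_\kappa)$ is
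$$
B(X-\kappa\nabla_XG)-\kappa(\partial_tG+H_A\cdot\nabla_XG)+O(\kappa^2).
$$
Since $B\geq0$, Lemma \ref{escape}(iii) gives $\re(\fp(\rho_\kappa)e,e)\geq\kappa(\ep-o(1))$. This contradiction proves \eqref{invert}.

Let $u(t)=U_c(t,0)u_0$ on $[0,T+2]$, and $u=0$ elsewhere. Then
$$
Pu=h\delta_0\otimes u_0-h\delta_{T+2}\otimes u(T+2),
$$
and $(Pu,\fy_\rho)=O(e^{-a/h})$ on $\cU$ by Lemma \ref{escape}(ii). Fix a small $\kappa$, and put $\omega(\rho)=e^{\kappa G(\rho)/h}|(u,\fy_\rho)|$. Lemma \ref{weighted} and \eqref{invert} give
$$
\omega(\rho)\leq C\sqrt h\sup_{|\rho'-\rho|\leq1/2}\omega(\rho')+C,\qquad\rho\in\cU .
$$
Suppose that such a point $\rho'$ is not in $\cU$. Then either $G(\rho')\leq0$, or $t'<-\delta$ and $|(u,\fy_{\rho'})|\leq Ce^{-\delta^2/2h}$. In both cases $\omega(\rho')\leq C$. Since $\omega$ is bounded on $\cU$ for each $h$, it follows that $\omega\leq C$ on $\cU$ for small $h$. We have $G\geq1/2$ on the set in Lemma \ref{escape}(i). There $|(u,\fy_\rho)|\leq Ce^{-\kappa/2h}$, uniformly in $\tau\in\R$.

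Let $t$ and $X$ be as in the statement, and put $g(s)=(u(s),\fy_X)$. We have shown that the Fourier transform of $g(s)e^{-(s-t)^2/2h}$ is bounded by $Ce^{-\kappa/2h}$. By the equation and (P2), $g$ has Lipschitz constant $C/h$ on $[0,T+2]$. Integrating against $\beta^{-1}e^{-(s-t)^2/\beta^2}$ with $\beta=e^{-\kappa/4h}$, we obtain
$$
|g(t)|\leq C\big(\beta^{-1}e^{-\kappa/2h}+\beta/h\big)\leq Ce^{-a/h}.\qedhere
$$
\end{proof}

\subsection{The lower bound}

We need a lemma on long products of operators that are almost of rank one. It is an invariant cone argument, in the spirit of the avalanche principle of Goldstein and Schlag \cite{GS}.

\begin{lem}\label{product}
Let $g_0,g_1,\dots$ be unit vectors in a complex Hilbert space. Suppose that $\|x_0-g_0\|\leq1/100$ and $\|T_j-(\cdot,g_{j-1})g_j\|\leq1/100$ for $j\geq1$. Put $\alpha_j=(T_j\cdots T_1x_0,g_j)$. Then
$$
|\alpha_j|\geq|\alpha_{j-1}|/2,\qquad\|T_k\cdots T_{l+1}\|\leq24\,|\alpha_k/\alpha_l|\quad(k>l).
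$$
\end{lem}

\begin{proof}
Let $\Gamma_j=\{x\neq0:\|x\|\leq2|(x,g_j)|\}$. If $x\in\Gamma_{j-1}$, then
$$
|(T_jx,g_j)|\geq0.98\,|(x,g_{j-1})|,\qquad\|T_jx\|\leq1.05\,|(T_jx,g_j)| .
$$
So $T_j\Gamma_{j-1}\subseteq\Gamma_j$, and the first assertion follows.

The vector $x=T_l\cdots T_1x_0/\alpha_l$ satisfies $\|x\|\leq1.05$ and $(x,g_l)=1$. Hence $x+y\in\Gamma_l$ whenever $\|y\|\leq1/4$. With $\mathcal T=T_k\cdots T_{l+1}$ we get $\mathcal T(x+y)\in\Gamma_k$, and thus $\alpha_k/\alpha_l+(\mathcal Ty,g_k)\neq0$ for all such $y$. This forces $|(\mathcal Ty,g_k)|\leq|\alpha_k/\alpha_l|$. Therefore $\|\mathcal T(x+y)\|\leq4|\alpha_k/\alpha_l|$ and $\|\mathcal Ty\|\leq6|\alpha_k/\alpha_l|$.
\end{proof}

\begin{prop}\label{lower}
Let $\gamma$ be an undamped trajectory on $[0,T]$, let $\cN$ be a neighborhood of $(\gamma(T),\gamma(0))$, and let $C_0,a_0>0$. If $T'\geq T$ is close enough to $T$, then the set of $c\in\cC$ such that
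\begin{equation}\label{small}
|U_c(T',0)[X,Y]|\leq C_0e^{-a_0/h},\qquad(X,Y)\in\cN,\quad0<h\leq1,
\end{equation}
has empty interior.
\end{prop}

\begin{proof}
Let $K\subseteq\Omega$ be a compact neighborhood of $\gamma$. Let $\ep>0$ be small, depending only on $K$ and $a_0$, and suppose that $C_K(T'-T)\leq\ep/2$. Assume that \eqref{small} holds on a closed ball with center $c$ and radius $R\leq1$. Write $U=U_c$. For small $h$, Proposition \ref{chain} gives a chain with defect at most $\ep$ and $(X_{n-1}^+,X_0)\in\cN$. Put
$$
f_j=\psi_{\nu_j}(0),\qquad g_j=\psi_{\nu_j}(\Delta).
$$

\emph{Step 1: the perturbations.} Let $\ell=\sqrt h/\Lambda$. Let $\chi(t)$ be the multiple of
$$
\left(\frac{\sin(\Lambda(t-\ell)/\ell)}{\Lambda(t-\ell)/\ell}\right)^{2\lceil\Lambda\rceil}
$$
whose integral over $[0,2\ell]$ is $1$. On the real line $0\leq\chi\leq h^{-1}$, and $\chi=O(h^\infty)$ outside $[0,2\ell]$. On the strip $|\im t|<r$ we have $|\chi|\leq e^{C\Lambda^3/\sqrt h}$.

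For $1\leq j\leq n-1$ apply (P4) with $X=X_j$ and $Y=X_{j-1}^+$. As the matrix function take a suitable unimodular multiple of $\chi_j(t)(\cdot,e_{j-1})e_j$, where
$$
\chi_j(t)=\chi(t-t_j)\,e^{i(\tau_j-\tau_{j-1})(t-t_j)/h}.
$$
We obtain $b_j\in\cC$ with
\begin{equation}\label{cost}
\|b_j\|\leq\exp\big(C\delta_j/h+C\Lambda^3/\sqrt h\big),
\end{equation}
where $C$ is independent of $c$, $T'$ and $\ep$. For real $t$ we have $(b_j)_h(t)=b_j^0(t)+b_j^1(t)$, where
$$
b_j^0(t)=\mathbf 1_{[t_j,t_j+2\ell]}(t)\,\chi_j(t)\,(\cdot,g_{j-1}')f_j,\qquad\|g_{j-1}'-g_{j-1}\|\leq C\ep+o(1),
$$
and $\|b_j^1(t)\|\leq\beta_h=O(h^\infty)$, uniformly in $j$ and $t$.

Consider the Taylor coefficient
$$
\mathcal I=(-1)^{n-1}\,\partial_{z_1}\cdots\partial_{z_{n-1}}\big(U_{c+\sum z_jb_j}(T',0)f_0,\ g_{n-1}\big)\Big|_{z=0}.
$$
Apply Cauchy's inequality on the polydisc $|z_j|\leq R/(n\|b_j\|)$. Both $n\log(n/R)$ and $n\Lambda^3/\sqrt h$ are $o(1/h)$. So \eqref{small} and \eqref{cost} give
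\begin{equation}\label{above}
|\mathcal I|\leq C_0e^{-a_0/h}(n/R)^n\prod_j\|b_j\|\leq e^{(-a_0+C\ep+o(1))/h}.
\end{equation}

By the Dyson series, $\mathcal I$ is the integral over $(s_1,\dots,s_{n-1})\in[0,T']^{n-1}$ of the following matrix element. One propagates $f_0$ by $U$ from time $0$ to time $T'$, applies $(b_j)_h(s_j)$ at time $s_j$ for each $j$, and pairs the result with $g_{n-1}$. This expression is multilinear, so $\mathcal I=\sum_J\mathcal I_J$. Here $J\subseteq\{1,\dots,n-1\}$, and $\mathcal I_J$ contains $b_j^1$ for $j\in J$ and $b_j^0$ for $j\notin J$.

\emph{Step 2: the main term.} The $b_j^0$ are supported in different cells. Hence
$$
\mathcal I_\emptyset=(T_{n-1}\cdots T_1x_0,g_{n-1}),\qquad T_j=\int U(t_{j+1},s)\,b_j^0(s)\,U(s,t_j)\,ds,
$$
where $x_0=U(t_1,0)f_0=g_0+o(1)$. For $t_j\leq s\leq t_j+2\ell$, admissibility and \eqref{phase} give, uniformly in $j$,
\begin{align*}
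e^{i\tau_j(s-t_j)/h}\,U(t_{j+1},s)f_j&=g_j+o(1),\\
e^{-i\tau_{j-1}(s-t_j)/h}\,U(s,t_j)g_{j-1}&=g_{j-1}+o(1).
\end{align*}
If an operator of norm at most $1+o(1)$ fixes a unit vector up to $o(1)$, then so does its adjoint. Applying this to the second line, we find
$$
\|T_j-(\cdot,g_{j-1})g_j\|\leq C\ep+o(1)\leq1/100 .
$$
So Lemma \ref{product} applies, and $\mathcal I_\emptyset=\alpha_{n-1}$ has modulus at least $2^{-n}$.

\emph{Step 3: the other terms.} Let $J\neq\emptyset$. Fix the times $s_j$, $j\in J$, and integrate over the other times. Call the $k$th cell \emph{disturbed} if $k=0$, or $k\in J$, or the cell contains one of the fixed times. There are at most $2|J|+1$ disturbed cells.

The operator that we obtain is a product over the cells. A disturbed cell contributes a factor of norm at most $3\beta_h^i$, where $i$ is the number of fixed times in it. A maximal run $l+1,\dots,k$ of undisturbed cells contributes $T_k\cdots T_{l+1}$, whose norm is at most $24|\alpha_k/\alpha_l|$. There are at most $2|J|+1$ runs. Since $|\alpha_j|\geq|\alpha_{j-1}|/2$ and $|\alpha_0|\geq1/2$, the product of the ratios $|\alpha_k/\alpha_l|$ over all runs is at most $2^{2|J|+1}|\alpha_{n-1}|$. Thus
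$$
|\mathcal I_J|\leq144^{2|J|+1}(T'\beta_h)^{|J|}\,|\alpha_{n-1}| .
$$
Summing over $J$ gives
$$
\sum_{J\neq\emptyset}|\mathcal I_J|\leq144\big((1+C\beta_h)^n-1\big)|\alpha_{n-1}|=o(1)\,|\alpha_{n-1}| .
$$

We conclude that $|\mathcal I|\geq2^{-n-1}=e^{-o(1)/h}$. When $C\ep<a_0$ this contradicts \eqref{above} for small $h$.
\end{proof}

\section{Propagation of singularities along undamped trajectories}\label{secprop}

The two bounds now combine to give the main result.

\begin{thm}\label{main}
Consider Problem {\rm(Q)} or Problem {\rm(H)}. Let $WF'$ stand for the analytic Gabor wave front relation $WF_A'$ in the first case, and for the classical analytic wave front relation $WF_a'$ in the second.
\begin{enumerate}
\item[(a)] For every $c\in\cC$ and every $T>0$ we have $WF'(U_c(T,0))\subseteq R_T$.
\item[(b)] There is a dense $G_\delta$ set $\cG\subseteq\cC$ such that
$$
WF'(U_c(T,0))=R_T\qquad\text{for all }c\in\cG\text{ and all }T>0 .
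$$
\end{enumerate}
\end{thm}

\begin{proof}
In both cases $WF'$ consists of the points $(X,Y)$ of $MS$ with $X\in\Omega$ or $Y\in\Omega$.

(a) Let $(X_0,Y_0)\notin R_T$. If $X_0\in\Omega$, choose an open set $\cN\supseteq\mathcal Y_T(X_0)$ whose closure omits $Y_0$. Proposition \ref{upper} applies to $u_0=\fy_Ye$, uniformly for $Y$ near $Y_0$ and $|e|=1$. Hence $(X_0,Y_0)\notin MS(U_c(T,0))$.

If $Y_0\in\Omega$, apply the same argument to $U_c(T,0)^*$. It is the solution operator of $h\partial_t+L_c(T-\bar t)^*$. This operator satisfies (P1) and (P2), the only properties used in Proposition \ref{upper}, with the symbol $B-iA$. The undamped trajectories of $B-iA$ are those of $p$ run backwards.

(b) Let $k\geq1$ be an integer, $T'>0$ a rational number, and $\cN\subseteq\R^{4d}$ an open ball with rational center and radius. Let $\mathcal F(k,T',\cN)$ be the closed set of $c$ that satisfy \eqref{small} with $C_0=k$ and $a_0=1/k$. Let $\cG$ be the complement of the union of those $\mathcal F(k,T',\cN)$ that have empty interior. By Baire's theorem, $\cG$ is a dense $G_\delta$ set.

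Let $c\in\cG$, and let $\gamma$ be an undamped trajectory on $[0,T]$. Suppose that $(\gamma(T),\gamma(0))\notin MS(U_c(T,0))$. Apply Proposition \ref{upper} with initial time $T$, duration $0$ and $X_0=\gamma(T)$ to the data $U_c(T,0)\fy_Ye$, with $Y$ near $\gamma(0)$. We obtain $k$, $\delta>0$ and $\cN\ni(\gamma(T),\gamma(0))$ such that $c\in\mathcal F(k,T',\cN)$ for all rational $T'\in[T,T+\delta]$. By Proposition \ref{lower}, this set has empty interior when $T'$ is close to $T$. This contradicts $c\in\cG$.
\end{proof}

\begin{rem}
In case (Q), part (b) also holds in the real subspace of those $c$ for which $c(t)$ is skew-adjoint for real $t$. Indeed, $\cC$ is the complexification of this subspace. Suppose that \eqref{small} holds on a real ball about $c$. Apply the two-constants theorem in the upper half of $|z|\leq2$ to the perturbations $c+c_1+zc_2$, with $c_1,c_2$ small and in the real subspace. At $z=i$ this gives \eqref{small} on a complex ball, with a new $C_0$ and with $a_0$ multiplied by an absolute constant. Proposition \ref{lower} then applies, since the restriction on $T'$ in its proof does not depend on $C_0$.
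\end{rem}

We turn to the consequences for the solutions of Problem (Q). For a set $\Gamma$, write $R_T\circ\Gamma=\{X:(X,Y)\in R_T\text{ for some }Y\in\Gamma\}$.

\begin{cor}\label{cor1}
In case {\rm(Q)}, for all $c\in\cC$, $u_0\in\cS'(\R^d;\C^N)$ and $T>0$,
\begin{align*}
WF(U_c(T,0)u_0)&\subseteq R_T\circ\big(WF(u_0)\cap S\big)\subseteq S,\\
WF_A(U_c(T,0)u_0)&\subseteq R_T\circ\big(WF_A(u_0)\cap S\big)\subseteq S .
\end{align*}
Conversely, if $c\in\cG$ and $(X,Y)\in R_T$, there is $u_0\in L^2$ such that $WF_A(u_0)=\R_+Y$ and $X\in WF_A(U_c(T,0)u_0)$.
\end{cor}

\begin{proof}
Write $U=U_c(T,0)$. The set $R_T\subseteq S\times S$ is a closed cone in $\R^{4d}\setminus0$ on which $|X|\asymp|Y|$. Let $0\neq X_0\notin R_T\circ WF(u_0)$. Then $(u_0,\fy_Y^1)$ decreases rapidly in an open cone $\Gamma\supseteq\mathcal Y_T(X_0)$. If $\Gamma_0$ is a small closed cone about $X_0$ and $\delta$ is small, the closed cone
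$$
\{(X,Y):\ X\in\Gamma_0,\ \text{and}\ Y\notin\Gamma\text{ or }|Y|\leq\delta|X|\}
$$
does not meet $R_T$. By Theorem \ref{main}(a), on this cone $|U[X,Y]|\leq Ce^{-a(|X|^2+|Y|^2)}$ with $h=1$. Elsewhere $U[X,Y]$ is bounded. Therefore
$$
(Uu_0,\fy^1_X)=(2\pi)^{-d}\int U[X,Y]\,(u_0,\fy^1_Y)\,dY
$$
decreases rapidly in $\Gamma_0$. The proof for $WF_A$ is the same, with Gaussian decay.

Let $c\in\cG$ and $(X,Y)\in R_T$. By Theorem \ref{main}(b) there are $s_k\geq k$, $(X_k,Y_k)\to(X,Y)$ and unit vectors $e_k$ such that
$$
|(U\fy^1_{s_kY_k}e_k,\fy^1_{s_kX_k})|\geq e^{-s_k^2/k}.
$$
For $\beta\in\ell^1$, the function $u_\beta=\sum\beta_k\fy^1_{s_kY_k}e_k$ satisfies $WF_A(u_\beta)\subseteq\R_+Y$. The linear maps $\beta\mapsto ke^{s_k^2/k}(Uu_\beta,\fy^1_{s_kX_k})$ have norm at least $k$. By the Banach--Steinhaus theorem they are unbounded at some $\beta$. Then $X\in WF_A(Uu_\beta)$, and $WF_A(u_\beta)$ is not empty by the first part.
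\end{proof}

Combining this with Proposition \ref{singset} gives the criterion for regularization.

\begin{cor}\label{cor2}
In case {\rm(Q)}, the following are equivalent for each $T>0$:
\begin{enumerate}
\item[(i)] $R_T=\emptyset$;
\item[(ii)] $U_c(T,0)$ maps $\cS'$ into $S^{1/2}_{1/2}$ for every $c\in\cC$;
\item[(iii)] $U_c(T,0)$ maps $L^2$ into $S^{1/2}_{1/2}$ for some $c\in\cG$.
\end{enumerate}
They hold for all $T>0$ if and only if the singular set of $q$ is $\{0\}$.
\end{cor}

\section{Some particular systems}\label{secpart}

\subsection{Scalar quadratic Hamiltonians}

Let $N=1$. Then $\Sigma$ is the graph of $\tau=-A(X)$ over the nonzero real points of $\Ker\re F$, and $V=\{2(\im F)X\}$. By induction, $\Sigma_j$ is the same graph over the nonzero real points of $\bigcap_{k\leq j}\Ker[\re F(\im F)^k]$. Thus the singular set is the singular space \eqref{singspace}, and $R_T$ is the graph of $e^{2T\im F}$ on $S\setminus0$. For $c=0$, the first inclusion of Corollary \ref{cor1} is the theorem \eqref{prw} of \cite{PRW}.

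\subsection{Damping in one component}

Let $d=1$ and
$$
q(x,\xi)=\begin{pmatrix}x^2&0\\0&0\end{pmatrix}+i\begin{pmatrix}x^2&\xi^2\\\xi^2&x^2\end{pmatrix}.
$$
The real part is nowhere invertible, and the eigenvalues $x^2\pm\xi^2$ of $A$ meet on $\xi=0$. If $x\neq0$, a point of $\Sigma$ must have $\xi=0$, and its only velocity is $(0,-2x)$. If $x=0$, then $\tau=\mp\xi^2$ and the velocity is $(\pm2\xi,0)$. None of these velocities is tangent to $\Sigma$, so $\Sigma_1=\emptyset$. For every $c\in\cC$, both components of every tempered solution belong to $S^{1/2}_{1/2}$ at all positive times.

\subsection{Conical refraction}

In case (H) with constant $A_j$, the frequency $\xi$ is constant along trajectories. Since $V$ is convex,
$$
R_T=\{(Y+Tv,Y):\ (\tau,Y)\in\Sigma,\ v\in V(\tau,Y)\}.
$$
At a conical point of the characteristic variety, as on an optic axis of a biaxial crystal, $V$ is a full elliptic disc. For $c\in\cG$ the singularities fill the whole disc, and not only its boundary.

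\section{Examples and counterexamples}\label{secex}

The first example shows that the equality in Theorem \ref{main} fails for some $c$.

\begin{example}\label{ex1}
Take $d=N=2$ in Problem (H), with $A_1=\diag(1,-1)$ and $A_2=0$. At $\xi=(0,1)$ the velocities fill the segment $[-1,1]$ in the direction of $x_1$. For $c=0$ the solution operator consists of two translations, and only the endpoints of the segment occur. For $c\in\cG$ the whole segment occurs.
\end{example}

The second exhibits a waiting time, and shows that Theorem \ref{main}(b) belongs to the analytic category.

\begin{example}\label{ex2}
Take $d=N=2$ in Problem (Q), with $q=\diag(q_+,q_-)$ and
$$
q_\pm=x_1^2+\xi_1^2+\tfrac i2(x_2^2+\xi_2^2)+i\xi_1(x_2\pm\xi_2).
$$
The set $\Sigma$ lies over $x_1=\xi_1=0$, where $E=\C^2$. The velocities are
$$
x_1'=x_2+\theta\xi_2,\qquad\xi_1'=0,\qquad x_2'=\xi_2,\qquad\xi_2'=-x_2,\qquad-1\leq\theta\leq1 .
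$$
An undamped trajectory must have $x_1'=0$. The trajectories are therefore the arcs of the rotation of $(x_2,\xi_2)$ that stay in $|x_2|\leq|\xi_2|$, and $R_T\neq\emptyset$ exactly when $T\leq\pi/2$. By Corollary \ref{cor2}, for $c\in\cG$,
$$
U_c(T,0)L^2\subseteq S^{1/2}_{1/2}\quad\Longleftrightarrow\quad T>\pi/2 .
$$

For each scalar form $q_\pm$ only $\theta=\pm1$ is available. No arc satisfies $x_2\pm\xi_2=0$, so both forms have zero singular space. For $c=0$ the regularization into $S^{1/2}_{1/2}$ is thus immediate.

Finally, $U_c(T,0)$ maps $\cS'$ into $\cS$ for every $c\in\cC$ and every $T>0$. To see this we use \cite[Theorem 1.2]{HPV}: if a scalar form $q$ with $\re q\geq0$ has zero singular space, then $\|(|x|^2+|D|^2)e^{-tq^w}\|\leq Ct^{-k}$ for some $k\geq1$ and all small $t>0$. Interpolate this with the boundedness of $e^{-tq^w}$ on the spaces $Q^s$. We get $\ep>0$ such that $e^{-tq^w}:Q^s\to Q^{s+\ep}$ has norm $O(t^{-1/2})$ for every $s$. By Duhamel's formula, $U_c(t,t')$ maps $Q^s$ into $Q^{s+\ep}$ whenever $t>t'$. The claim follows on dividing $[0,T]$ into arbitrarily many intervals. Hence for $0<T\leq\pi/2$ the trajectories of this system carry analytic Gabor singularities for generic $c$, but they never carry singularities in the sense of $WF$.
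\end{example}

\begin{thebibliography}{99}

\bibitem{AB} P. Alphonse and J. Bernier, \emph{Polar decomposition of semigroups generated by non-selfadjoint quadratic differential operators and regularizing effects}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023); arXiv:1909.03662.

\bibitem{ABG} M. F. Atiyah, R. Bott and L. G{\aa}rding, \emph{Lacunas for hyperbolic differential operators with constant coefficients I}, Acta Math. \textbf{124} (1970), 109--189.

\bibitem{AC} J.-P. Aubin and A. Cellina, \emph{Differential Inclusions}, Springer, 1984.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CW} E. Carypis and P. Wahlberg, \emph{Propagation of exponential phase space singularities for Schr\"odinger equations with quadratic Hamiltonians}, J. Fourier Anal. Appl. \textbf{23} (2017); arXiv:1510.00325.

\bibitem{Chr} T. Christiansen, \emph{Several complex variables and the distribution of resonances in potential scattering}, Comm. Math. Phys. \textbf{259} (2005), 711--728.

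\bibitem{Folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{GS} M. Goldstein and W. Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. \textbf{154} (2001), 155--203.

\bibitem{Hag} G. A. Hagedorn, \emph{Molecular propagation through electron energy level crossings}, Mem. Amer. Math. Soc. \textbf{111} (1994), no. 536.

\bibitem{HP} M. Hitrik and K. Pravda-Starov, \emph{Spectra and semigroup smoothing for non-elliptic quadratic operators}, Math. Ann. \textbf{344} (2009), 801--846.

\bibitem{HPV} M. Hitrik, K. Pravda-Starov and J. Viola, \emph{From semigroups to subelliptic estimates for quadratic operators}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1510.02072.

\bibitem{H0} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

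\bibitem{H1} L. H\"ormander, \emph{Quadratic hyperbolic operators}, in Microlocal Analysis and Applications, Lecture Notes in Math. 1495, Springer, 1991, 118--160.

\bibitem{H2} L. H\"ormander, \emph{The wave front set of the fundamental solution of a hyperbolic operator with double characteristics}, J. Anal. Math. \textbf{59} (1992), 1--36.

\bibitem{Ivrii} V. Ivrii, \emph{Microlocal Analysis, Sharp Spectral Asymptotics and Applications I}, Springer, 2019.

\bibitem{KK} M. Kashiwara and T. Kawai, \emph{Micro-hyperbolic pseudo-differential operators I}, J. Math. Soc. Japan \textbf{27} (1975), 359--404.

\bibitem{Kaw} Y. Kawamura, \emph{Propagation of semiclassical wave front sets for non-self-adjoint matrix-valued pseudo-differential operators}, arXiv:2606.15095 (2026).

\bibitem{MU} R. B. Melrose and G. A. Uhlmann, \emph{Microlocal structure of involutive conical refraction}, Duke Math. J. \textbf{46} (1979), 571--582.

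\bibitem{PRW} K. Pravda-Starov, L. Rodino and P. Wahlberg, \emph{Propagation of Gabor singularities for Schr\"odinger equations with quadratic Hamiltonians}, Math. Nachr. \textbf{291} (2018); arXiv:1411.0251.

\bibitem{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982).

\bibitem{Tose} N. Tose, \emph{2nd microlocalisation and conical refraction}, Ann. Inst. Fourier \textbf{37} (1987), no. 2, 239--259.

\bibitem{Wak} S. Wakabayashi, \emph{Analytic singularities of solutions of the hyperbolic Cauchy problem}, Proc. Japan Acad. Ser. A \textbf{59} (1983), 449--452.

\bibitem{White} F. White, \emph{Propagation of global analytic singularities for Schr\"odinger equations with quadratic Hamiltonians}, J. Funct. Anal. \textbf{283} (2022); arXiv:2102.01474.

\end{thebibliography}

\end{document}
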